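\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\eps}{\varepsilon}
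\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Serrin's theorem and monotone kernels]{Serrin's theorem for mixed local-nonlocal operators requires a monotone kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\Delta+aI$, where $a>0$ and $I$ is a nonlocal operator with a smooth radial kernel $k\geq0$. Consider the overdetermined problem
\[
Lu=f(u),\ u>0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c,\qquad \partial u/\partial\rn=c>0\quad\text{on }\partial\Omega .
\]
For decreasing kernels, $\Omega$ is known to be a ball. We prove that monotonicity is necessary: if $k'(R)>0$ for a single $R$, then for some smooth $f$ the problem is solvable in a smooth strictly convex domain that is not a ball. For suitable kernels this happens already for $f=-1$. We also prove that every smooth bounded domain is a limit of domains in which the problem is solvable, with smooth nonlinearities and arbitrarily small radial kernels.
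\end{abstract}

\maketitle

\section{Introduction and results}

Let $n\geq2$ and $a>0$. This article concerns the rotation invariant operator
\[
Lu=\Delta u+aIu,\qquad Iu(x)=\frac12\int_{\Rn}\bigl(u(x+y)+u(x-y)-2u(x)\bigr)k(|y|)\,\D y .
\]
It generates a Brownian motion interrupted by isotropic jumps, and it satisfies the maximum principle for every $k\geq0$. We write $k(y)$ for $k(|y|)$ and work with the following kernels.

\begin{assumption}\label{A1}
The function $k\in C^\infty((0,\infty))$ is nonnegative, and
\begin{itemize}
\item[(a)] $\int_1^\infty k(r)r^{n-1}\D r<\infty$;
\item[(b)] for some $\alpha\in(0,2)$ and all $i\geq0$ we have $|k^{(i)}(r)|\leq C_ir^{-n-\alpha-i}$ on $(0,1]$.
\end{itemize}
\end{assumption}

\begin{example}\label{Ex1}
Assumption~\ref{A1} covers the following kernels.
\begin{itemize}
\item[(i)] The fractional kernel $r^{-n-\alpha}$, every nonnegative radial $k\in C_c^\infty(\Rn)$, and their sums.
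\item[(ii)] $k(r)=r^{-n-\alpha}(1+s\sin(t\log r))$ with $0<s<1$. Its ratio to the fractional kernel is close to $1$ for small $s$, but $k'(1)>0$ as soon as $st>n+\alpha$.
\end{itemize}
\end{example}

Let $\Omega$ be a bounded $C^2$ open set with inward unit normal $\rn$. We study the problem
\begin{equation}\label{S}
\begin{split}
Lu&=f(u)\quad\text{in }\Omega,\\
u=0\quad\text{in }\Omega^c,\qquad u&>0\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\rn}=c\quad\text{on }\partial\Omega .
\end{split}
\end{equation}
We call it \emph{solvable} if for some constant $c>0$ it has a solution in $C^{0,1}(\Rn)\cap C^1(\bar\Omega)\cap C^2(\Omega)$.

For $a=0$ and connected $\Omega$, Serrin \cite{S71} proved that solvability forces $\Omega$ to be a ball. Biswas, Modasiya and Sen developed the boundary regularity theory of $L$ and used it to obtain the same conclusion for $a>0$. Their result \cite[Theorem~3.1]{BMS} applies to every locally Lipschitz $f$, provided that $k$ is positive, \emph{strictly decreasing}, and satisfies \cite[Assumption~1.1]{BMS}. The last condition holds, for instance, if $k\asymp r^{-n-\alpha}$. For purely nonlocal operators see \cite{FJ15,SV19,BJ20}, and for recent work on stability, singular solutions and rough sets see \cite{DPTV,Bar,Akb}.

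In all these papers the kernel is radially nonincreasing. The method of moving planes needs this in order to compare a jump with its mirror image. But monotonicity does not follow from rotation invariance and the maximum principle, so one has to ask whether it belongs to the theorem or only to its proof. Our first result shows that it belongs to the theorem, for each individual operator.

\begin{theorem}\label{T1}
Let $a>0$, let $k$ satisfy Assumption~\ref{A1}, and suppose that $k'(R)>0$ for some $R>0$. Then for every $j\geq2$ and $\delta>0$ there are $f\in C^\infty(\RR)$ and $h\in C^\infty(\Sp^{n-1})$, with $\norm{h}_{C^j}<\delta$, such that the star-shaped domain
\[
\Omega=\{\,r\omega:\ \omega\in\Sp^{n-1},\ 0\leq r<R(1+h(\omega))\,\}
\]
is not a ball and \eqref{S} is solvable in $\Omega$. For small $\delta$ the domain is strictly convex.
\end{theorem}

No lower bound is required on $a$, on $k'(R)$, or on the length of the interval where $k$ increases. Together with \cite{BMS} this gives a characterization.

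\begin{corollary}\label{C1}
Let $a>0$. Suppose that $k>0$ satisfies Assumption~\ref{A1} and \cite[Assumption~1.1]{BMS}, and is not constant on any interval. The following are equivalent.
\begin{itemize}
\item[(i)] $k$ is decreasing.
\item[(ii)] For every locally Lipschitz $f$, \eqref{S} is solvable in no bounded $C^2$ open set other than a ball.
\item[(iii)] For every smooth $f$, \eqref{S} is solvable in no bounded, smooth, strictly convex domain other than a ball.
\end{itemize}
\end{corollary}

The implication (i)$\Rightarrow$(ii) is \cite[Theorem~3.1]{BMS} and is not reproved here. The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is Theorem~\ref{T1}.

The next result shows that symmetry can also fail in Serrin's original torsion problem.

\begin{theorem}\label{T2}
Let $a>0$ and let $k_0$ satisfy Assumption~\ref{A1}. There is a nonnegative radial $W\in C_c^\infty(\Rn)$ such that, for the kernel $k=k_0+W$ and $f\equiv-1$, problem \eqref{S} is solvable in a smooth strictly convex domain that is not a ball.
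\end{theorem}

To our knowledge, Theorems~\ref{T1} and~\ref{T2} are the first counterexamples to Serrin's theorem for a rotation invariant L\'evy generator. The domains in them are close to balls. Our last result shows that, once monotonicity is dropped, there is no restriction at all on the approximate shape or on the topology.

\begin{theorem}\label{T3}
Let $a>0$, let $\Omega_0\subset\Rn$ be any nonempty bounded open set with smooth boundary, and let $j\geq2$ and $\delta>0$. There are a nonnegative radial $k\in C_c^\infty(\Rn)$, a function $f\in C^\infty(\RR)$ and a $C^j$ diffeomorphism $\Psi$ of $\Rn$, with
\[
\norm{k}_{C^j}<\delta,\qquad\norm{\Psi-\mathrm{id}}_{C^j}<\delta,
\]
such that \eqref{S} is solvable in $\Psi(\Omega_0)$.
\end{theorem}

Thus knotted solid tori, domains with cavities, and domains without any symmetry all occur.

Here is the idea behind the proofs. A narrow peak of $u$ at the origin acts on distant points as a source proportional to $k(|x|)$. If this source increases across the boundary, a bulge receives more than a dent. A thin boundary layer resists the deformation like a surface tension whose strength we can adjust, and non-spherical domains bifurcate where the two effects balance. For Theorem~\ref{T3} we fill $\Omega_0$ with many heavy peaks. A very small oscillating kernel acts between them like the bars of a rigid framework, and the boundary wraps around this framework.

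Several ingredients have precedents. Bifurcation through a Dirichlet-to-Neumann operator is used for local overdetermined problems in \cite{Sic,RRS}, where the domains are unbounded, and by Ruiz \cite{Ruiz}, whose domains are bounded but whose solutions change sign. Frank \cite{Frank} found the analogous bifurcation of balls in the liquid drop model. Replacing a point source by a function of the solution is the method of vortex desingularization \cite{SVS,CLW}. Removing the last obstructions by balancing and conservation laws is familiar from gluing constructions such as \cite{Kap}.

\begin{remark}
In Theorems~\ref{T1} and~\ref{T3} the nonlinearity is constructed together with the domain, and it has a large Lipschitz constant. We do not claim that the torsion problem loses rigidity for every non-monotone kernel. The smoothness of $k$ is used, in particular, to differentiate with respect to the domain. Rough kernels, and operators without a Laplacian, are not treated.
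\end{remark}

Section~\ref{Sec2} contains the proofs of Theorems~\ref{T1} and~\ref{T2}, and Section~\ref{Sec3} that of Theorem~\ref{T3}.

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{Sec2}

After a dilation we may take $R=1$, and we absorb $a$ into $k$. Write $B=B_1$, $\Sp=\partial B$, $r=|x|$ and $\hat x=x/|x|$. All solutions in this section vanish outside $B_2$. Let $\tilde k$ be the product of $k$ and a smooth cut-off that equals $1$ on $(0,4]$ and $0$ on $[5,\infty)$. For such solutions, with the kernel shown as a subscript,
\begin{equation}\label{trunc}
I_ku=I_{\tilde k}u-c_ku\quad\text{in }B_2,\qquad c_k=\int_{\Rn}(k-\tilde k)\,\D y .
\end{equation}
Until the final proofs we therefore replace $k$ by $\tilde k$. Enlarging $\alpha$, we may assume that
\begin{equation}\label{K}
k\geq0,\qquad k=0\ \text{on }[5,\infty),\qquad |k^{(i)}(r)|\leq C_ir^{-n-\alpha-i},\qquad 1<\alpha<2,
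\end{equation}
and that these bounds also hold with a smaller exponent. We call a kernel \emph{regular} if it lies in $C_c^\infty(\Rn)$. Cutting $k$ off near the origin gives regular kernels $k_j$ that satisfy \eqref{K} with constants independent of $j$, and such that
\begin{equation}\label{approx}
\sup_r\, r^{n+\alpha+i}\,|(k-k_j)^{(i)}(r)|\to0\quad\text{for every }i .
\end{equation}
Fix $\gamma\in(0,2-\alpha)$, and for $m\geq1$ put $P=m^2-L$. Let $\cH_\ell$ be the space of spherical harmonics of degree $\ell$, and let $\lambda_\ell=\ell(\ell+n-2)$.

\subsection{The linear problem near a ball}
Choose $\chi\in C_c^\infty((\frac12,\frac32))$ with $\chi=1$ near $1$. For small $h\in C^{1,\gamma}(\Sp)$ set
\[
\Phi_h(x)=(1+\chi(r)h(\hat x))\,x,\qquad \Omega_h=\Phi_h(B).
\]

\begin{lemma}\label{L2.1}
For small $h$ and bounded $F$, the problem
\begin{equation}\label{Dir}
Pv=F\quad\text{in }\Omega_h,\qquad v=0\quad\text{in }\Omega_h^c,
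\end{equation}
has a unique weak solution $v\in C^{1,\gamma}(\bar\Omega_h)$. It satisfies $|v|\leq m^{-2}\norm{F}_\infty$, and $v\geq0$ if $F\geq0$. For smooth $F$, both $v\circ\Phi_h\in C^{1,\gamma}(\bar B)$ and
\[
N(h,F):=\frac{\partial v}{\partial\rn}\circ\Phi_h\in C^\gamma(\Sp)
\]
depend smoothly on $(h,F)$. The operators $N(0,\cdot)$ and $D_hN(0,F)$ are real analytic in $m$ and continuous under the convergence \eqref{approx}.
\end{lemma}

\begin{proof}
Let $X$ consist of the functions in $C^{1,\gamma}(\bar B)$ that vanish on $\Sp$, extended by zero. Let $X'$ be the space of distributions $\dv V+F$ with $V\in C^\gamma(\bar B)$ and $F\in L^\infty(B)$, with the quotient norm. By \cite[Theorem~8.34]{GT}, $\Delta:X\to X'$ is an isomorphism.

Pull back the weak formulation by $\Phi_h$. The local terms become a divergence form operator whose $C^\gamma$ coefficients depend smoothly on $h$. With $J_h=\det D\Phi_h$ and $K_h(x,y)=k(\Phi_h(x)-\Phi_h(y))J_h(x)J_h(y)$, the nonlocal term becomes
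\[
\frac12\iint(v(x)-v(y))(\zeta(x)-\zeta(y))K_h(x,y)\,\D x\,\D y=\int V_h[v]\cdot D\zeta\,\D z .
\]
To get the right side, integrate $D\zeta$ along the segment from $y$ to $x$. This gives
\[
V_h[v](z)=\frac12\int_0^1\!\!\int w\,\bigl[v(z+(1-s)w)-v(z-sw)\bigr]K_h(z+(1-s)w,z-sw)\,\D w\,\D s .
\]
Only bounded $w$ contribute. As a function of $z$, the bracket has $C^\gamma$ norm at most $C\norm{v}_{C^{0,1}}|w|^{1-\gamma}$. The argument of $k$ is $Mw$, where $M$ is the average of $D\Phi_h$ over the segment. By \eqref{K}, all derivatives of $M\mapsto|w|^{n+\alpha}k(Mw)$ are bounded near the identity, uniformly in $w$. Since $|w|^{2-\gamma-n-\alpha}$ is locally integrable, $h\mapsto V_h$ is smooth with values in the bounded operators from $C^{0,1}(\Rn)$ to $C^\gamma(\bar B)$. Each derivative is linear in $k$ and is controlled by finitely many of the $C_i$.

Hence the pulled-back operator $P_h:X\to X'$ is smooth in $h$. At $h=0$ it is a compact perturbation of $-\Delta$. It is injective, as one sees by testing with $v$. So $P_h$ is invertible for small $h$, and the statements on parameter dependence follow. The pointwise bounds follow by testing with $(\pm v-m^{-2}\norm F_\infty)^+$ and with $v^-$.
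\end{proof}

We abbreviate $\cN[F]=N(0,F)$. This is a constant when $F$ is radial.

Sources near the origin can be traded for smooth ones. Let $\Gamma$ and $G$ be the fundamental solutions of $-\Delta$ and $P$. Fix a smooth radial cut-off $\eta$ supported in $B_{1/2}$, with $\eta=1$ in $B_{1/4}$.

\begin{lemma}\label{L2.2}
The function $G$ is radial and smooth outside the origin, and
\begin{equation}\label{G}
\norm{m^4G-k}_{C^i(\{r\geq1/8\})}\leq Cm^{-2},\qquad |D(G-\Gamma)(x)|\leq C_m\,r^{3-\alpha-n}\quad\text{for }r\leq1 .
\end{equation}
The constant $C$ depends only on $n$, $\alpha$, $i$ and the constants in \eqref{K}.
\end{lemma}

\begin{proof}
Let $A(\xi)=|\xi|^2+\int(1-\cos(y\cdot\xi))k(y)\,\D y$ be the symbol of $-L$. A dyadic decomposition of $k$ gives $|D^i(A-|\xi|^2)|\leq C(1+|\xi|)^{\alpha-i}$. Now
\[
\frac{m^4}{m^2+A}=m^2-A+\frac{A^2}{m^2+A}.
\]
Outside the origin, the inverse Fourier transform of $m^2-A$ is $k$. The last term is $O(m^{-2})$ in the class of symbols of order $4$. Moreover, for $|\xi|\geq1$ the function $\xi\bigl((m^2+A)^{-1}-|\xi|^{-2}\bigr)$ is a symbol of order $\alpha-3>-n$, and on $|\xi|\leq1$ it is integrable. Both bounds now follow from the standard estimates for kernels of symbols \cite[Chapter~VI, \S4]{St}.
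\end{proof}

For a finite measure $\rho$ supported in $\bar B_{1/8}$, put $F_\rho=P\bigl((1-\eta)\,G*\rho\bigr)$. The solution of \eqref{Dir} with source $F+\rho$ is then
\begin{equation}\label{trade}
\eta\,G*\rho+v,\qquad\text{where $v$ solves \eqref{Dir} with source }F+F_\rho .
\end{equation}
In particular, the two sources produce the same normal derivative. By \eqref{G},
\begin{equation}\label{Frho}
\norm{F_\rho}_\infty\leq Cm^{-2}\,|\rho|(\Rn),\qquad m^2F_{\delta_0}\to(1-\eta)k\quad\text{in }C^1\text{ as }m\to\infty,
\end{equation}
where $\delta_0$ is the Dirac mass.

Next we linearize $N$. Let $\Lambda$ be the Dirichlet-to-Neumann map of the Laplacian in $B$.

\begin{lemma}\label{L2.3}
Let $F$ be smooth and radial.
\begin{itemize}
\item[(a)] $D_hN(0,F)+\cN[F]\Lambda$ is compact from $C^{1,\gamma}(\Sp)$ to $C^\gamma(\Sp)$.
\item[(b)] $D_hN(0,F)$ commutes with the projection onto $\cH_\ell$, and acts on $\cH_\ell$ as a scalar $\sigma_\ell(F)$. Moreover $\sigma_1(F)\,\hat x_1=\cN[\partial_1F]$.
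\item[(c)] If $\cN[1]\neq0$ and $\mu_\ell:=-\sigma_\ell(1)/\cN[1]$, then $\sigma_\ell(F)=\sigma_1(F)-\mu_\ell\,\cN[F]$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{approx} and Lemma~\ref{L2.1}, it suffices to treat regular kernels. Then $Iv=k*v-\norm k_{L^1}v$, and the solution $v$ in $B$ is radial and smooth on $\bar B$. Let $p=-\partial_rv$, extended by zero, so that $p(1)=\cN[F]$. The classical formula for shape derivatives (see \cite[Chapter~5]{HP}) reads
\begin{equation}\label{shape}
D_hN(0,F)h=-\partial_r\dot v+p'(1)h,
\end{equation}
where $P\dot v=0$ in $B$, $\dot v=0$ outside $\bar B$, and $\dot v$ has interior trace $p(1)h$ on $\Sp$.

The function $\dot v$ differs from the harmonic extension of $p(1)h$ by a function that has bounded Laplacian and zero trace. This gives (a).

By rotation invariance, $\partial_r\dot v=p(1)\Lambda_\ell h$ for $h\in\cH_\ell$, with $\Lambda_\ell$ independent of $F$. So $\sigma_\ell(F)=p'(1)-p(1)\Lambda_\ell$. The commutation with projections follows by approximating $h$ in $C^{1,\gamma/2}$ by finite sums of harmonics.

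For $h=Y\in\cH_\ell$, the function $z=\dot v-pY$ has zero trace and satisfies $Pz=-P(pY)$. The right side of \eqref{shape} equals $-\partial_rz$. Therefore
\begin{equation}\label{sigma}
\sigma_\ell(F)\,Y=-\cN[P(pY)] .
\end{equation}
For $Y=\hat x_1$ we have $pY=-\partial_1v$, which completes (b). In particular $\sigma_1(1)=0$. Hence $\mu_\ell=\Lambda_\ell-\Lambda_1$, and (c) follows.
\end{proof}

\subsection{The boundary layer}
In this subsection $m\to\infty$, and the kernel may vary with $m$ as long as the constants in \eqref{K} stay fixed.

\begin{lemma}\label{L2.4}
Let $v$ solve \eqref{Dir} in $B$ and let $\tilde v(y)=m^2v(y/m)$. For large $m$,
\begin{equation}\label{layer}
\norm{\tilde v}_{C^{1,\gamma}(\bar B_m)}\leq C\norm F_\infty .
\end{equation}
Let $x\in\Sp$ and let $O$ be a rotation with $Oe_n=-x$. If the functions $F_m$ are uniformly bounded and $F_m(x+Oy/m)\to\varphi(y_n)$ pointwise in $\{y_n>0\}$, then
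\begin{equation}\label{limit}
m\,\cN[F_m](x)\to\int_0^\infty e^{-s}\varphi(s)\,\D s .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\tilde v|\leq\norm F_\infty$ and $\tilde v-\Delta\tilde v=F(\cdot/m)+\tilde I\tilde v$ in $B_m$. The kernel of $\tilde I$ is at most $C_0m^{\alpha-2}|w|^{-n-\alpha}$. Treat the jumps with $|w|<1$ as in Lemma~\ref{L2.1}, with $h=0$, and bound the others directly. This gives
\[
\tilde I\tilde v=\dv V+V_0,\qquad\norm V_{C^\gamma}+\norm{V_0}_\infty\leq Cm^{\alpha-2}\norm{\tilde v}_{C^{0,1}(\Rn)} .
\]
The interior and boundary $C^{1,\gamma}$ estimates on unit balls \cite[\S8.11]{GT} are uniform in $m$. They give $\norm{\tilde v}_{C^{1,\gamma}}\leq C\norm F_\infty+Cm^{\alpha-2}\norm{\tilde v}_{C^{1,\gamma}}$, and \eqref{layer} follows.

By \eqref{layer}, along subsequences $m^2v(x+Oy/m)$ converges locally in $C^1$, up to the boundary. The limit is a bounded solution of $z-\Delta z=\varphi(y_n)$ in $\{y_n>0\}$ with zero boundary values. This solution is unique, so it depends only on $y_n$. Its derivative at $y_n=0$ is the integral in \eqref{limit}.
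\end{proof}

In particular $m\cN[1]\to1$, so $\mu_\ell$ is defined for all large $m$. The next lemma identifies the effective surface tension.

\begin{lemma}\label{L2.5}
For each fixed $\ell$, $\ m\mu_\ell\to\frac12(\lambda_\ell-\lambda_1)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Since the kernel may vary with $m$, we can assume by \eqref{approx} that it is regular. Let $\tau$ solve \eqref{Dir} in $B$ with $F=1$, and let $q=-\partial_r\tau$, extended by zero. By \eqref{layer} and $q(0)=0$, we have $|q|\leq C/m$ and $|q|\leq Cr^\gamma$. The blow-up argument above shows that
\[
mq(1-s/m)\to e^{-s},\qquad mq\to0\quad\text{pointwise in }B .
\]
For the second limit, note that at an interior point the blow-up is the bounded entire solution of $z-\Delta z=1$, which is constant.

Let $Y\in\cH_\ell$, and let $Z_\ell$ be the zonal polynomial of degree $\ell$ with $Z_\ell(1)=1$. We have $P(q\hat x_1)=-\partial_1P\tau=0$ in $B$. Subtracting this radial equation and using the Funk--Hecke formula, we obtain $P(qY)=EY$, where
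\[
E=(\lambda_\ell-\lambda_1)\frac{q}{r^2}+Q,\qquad Q(x)=\int q(y)\bigl(\hat x\cdot\hat y-Z_\ell(\hat x\cdot\hat y)\bigr)k(x-y)\,\D y .
\]
By \eqref{sigma}, $\mu_\ell\,\cN[1]\,Y=\cN[EY]$.

Now $|\hat x\cdot\hat y-Z_\ell(\hat x\cdot\hat y)|\leq C|\hat x-\hat y|^2\leq C|x-y|^2/\max\{|x|,|y|\}^2$. Put $\varpi(y)=|y|^{2-n-\alpha}\mathbf 1_{B_5}(y)$, which is integrable. Then
\[
|Q|\leq C\,\bigl(|q|/r^2\bigr)*\varpi\qquad\text{and}\qquad |Q|\leq Cr^{-2}\,\bigl(|q|*\varpi\bigr).
\]

The first bound gives $\norm E_{L^1(B)}\leq C$. By \eqref{trade}, \eqref{Frho} and \eqref{layer}, the part of $EY$ in $B_{1/8}$ therefore contributes $O(m^{-3})$ to $\cN[EY]$.

Since $mq$ is bounded and tends to zero in $L^1$, the second bound gives $mQ\to0$ uniformly in $\{r\geq1/8\}$. So \eqref{limit} applies to the remaining part of $mEY$, and it yields
\[
m^2\cN[EY]\to(\lambda_\ell-\lambda_1)\,Y\int_0^\infty e^{-2s}\,\D s .
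\]
Divide by $m\cN[1]\to1$ to conclude.
\end{proof}

\subsection{Symmetry breaking with a radial source}
Let $\mathcal E^{1,\gamma}$ and $\mathcal E^{\gamma}$ be the subspaces of $C^{1,\gamma}(\Sp)$ and $C^\gamma(\Sp)$ consisting of even functions with mean zero. Let $\Pi_2$ be the $L^2$ projection onto $\cH_2$, and let $J$ be a compact interval.

Consider a smooth map $\sF(h,\kappa)\in\mathcal E^\gamma$, defined near $\{0\}\times J$ in $\mathcal E^{1,\gamma}\times\RR$ and equivariant under $O(n)$. Then $\sF(0,\kappa)=0$, and $D_h\sF(0,\kappa)$ acts on $\cH_2$ as a scalar $\sigma(\kappa)$. We say that $\sF$ satisfies (H) if
\begin{itemize}
\item $\sigma$ has opposite signs at the endpoints of $J$, and
\item for every $\kappa\in J$, $(1-\Pi_2)D_h\sF(0,\kappa)$ is an isomorphism between the kernels of $\Pi_2$ in the two spaces.
\end{itemize}
Property (H) is stable under perturbations of $D_h\sF(0,\kappa)$ that are small in norm, uniformly on $J$. The following is a standard equivariant form of the argument in \cite{CR}.

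\begin{lemma}\label{L2.6}
If $\sF$ satisfies \textup{(H)}, then for every $j$ the equation $\sF(h,\kappa)=0$ has solutions with $\kappa\in J$ and $h\in C^\infty(\Sp)\setminus\{0\}$ of arbitrarily small $C^j$ norm.
\end{lemma}

\begin{proof}
For small $z\in\cH_2$, the implicit function theorem gives a unique small $w(z,\kappa)\in\ker\Pi_2$ with $(1-\Pi_2)\sF(z+w,\kappa)=0$. The map $w$ is smooth and equivariant, and both $w$ and $D_zw$ vanish at $z=0$.

Take $z=sY$ with $Y=\hat x_n^2-1/n$. The elements of $\cH_2$ that are invariant under $O(n-1)$ are the multiples of $Y$. Hence $\Pi_2\sF(z+w,\kappa)=s\,\varphi(s,\kappa)Y$, where $\varphi$ is continuous and $\varphi(0,\kappa)=\sigma(\kappa)$. For every small $s\neq0$, the function $\varphi(s,\cdot)$ has a zero in $J$. This gives a solution $h=z+w\neq0$.

Finally, $O\mapsto h\circ O=z\circ O+w(z\circ O,\kappa)$ is a smooth map from $O(n)$ to $C(\Sp)$, and each of its derivatives is $O(s)$. Evaluating at a point of $\Sp$ shows that $h\in C^\infty$ and $\norm h_{C^j}=O(s)$.
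\end{proof}

For such $h$, the domain $\Omega_h$ is not a ball. Indeed, it is symmetric about the origin, so if it were a ball then $h$ would be constant, hence zero. Let $\Pi$ denote subtraction of the mean over $\Sp$.

\begin{proposition}\label{P2.1}
Let $F_m$ be smooth radial functions that converge in $C^1(\bar B_2)$ to $F$, with $F'(1)>0$. There are $c_0>0$ and arbitrarily large $m$ with the following property. For some interval $J\subset[c_0m,\infty)$, the map
\[
\sF(h,\kappa)=\Pi N(h,\kappa+F_m)
\]
satisfies \textup{(H)}, and $\cN[\kappa+F_m]>0$ for $\kappa\in J$.
\end{proposition}

\begin{proof}
The numbers $\mu_\ell$ are real analytic functions of $m$ on a half-line that does not depend on $\ell$. By Lemma~\ref{L2.5}, $\mu_\ell-\mu_2$ is not identically zero for $\ell\geq3$. So for all large $m$ outside a countable set, $\mu_2>0$ and $\mu_\ell\neq\mu_2$ for \emph{every} $\ell\geq3$. We use only such $m$.

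By Lemma~\ref{L2.3},
\[
\sigma_\ell(\kappa+F_m)=\sigma_1(F_m)-\mu_\ell\bigl(\kappa\,\cN[1]+\cN[F_m]\bigr).
\]
By \eqref{limit}, $m\sigma_1(F_m)\to F'(1)$ and $m\cN[F_m]\to F(1)$. Thus $\sigma_2$ is strictly decreasing in $\kappa$. Since $\lambda_2-\lambda_1=n+1$, its zero $\kappa_*$ satisfies
\[
\frac{\kappa_*}{m}\to\frac{2F'(1)}{n+1}>0 .
\]
At $\kappa_*$ we have $\cN[\kappa_*+F_m]=\sigma_1(F_m)/\mu_2>0$, and
\[
\sigma_\ell(\kappa_*+F_m)=(\mu_2-\mu_\ell)\,\cN[\kappa_*+F_m]\neq0\qquad\text{for }\ell\geq3 .
\]
By Lemma~\ref{L2.3}(a), $D_h\sF(0,\kappa_*)$ is Fredholm of index zero on $\ker\Pi_2$. By Lemma~\ref{L2.3}(b) it is injective there. So (H) holds for a short interval $J$ around $\kappa_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Proposition~\ref{P2.1} and Lemma~\ref{L2.6} with the truncated kernel $\tilde k_0$ and $F_m=|x|^2$. We obtain a smooth strictly convex domain $\Omega\subset B_2$, not a ball, and an even function $v\geq0$. It vanishes outside $\Omega$, has constant positive normal derivative, and satisfies
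\[
Pv=\kappa+|x|^2\quad\text{in }\Omega,\qquad\kappa\geq c_0m .
\]
Since $P$ is an elliptic pseudodifferential operator, $v$ is smooth in $\Omega$. It is positive there, because $Pv\leq0$ at an interior zero.

For $h=0$ we have $v\geq\kappa\tau$, and $m^2\tau\to1$ in $B$. So for large $m$ and small $h$, the number $b=1/\int v$ is at most $Cm$, and therefore $b\int_{B_4}|y|^2\D y<m^2-c_{k_0}$. Hence we can choose a nonnegative radial $W\in C_c^\infty(\Rn)$ with
\[
W(y)=b|y|^2\quad\text{in }B_4,\qquad\int W=m^2-c_{k_0}.
\]
As $v$ is even, $W*v=|x|^2+b\int|y|^2v$ in $\Omega$. By \eqref{trunc},
\[
\Delta v+I_{k_0+W}v=-Pv+W*v=-\Bigl(\kappa-b\int|y|^2v\Bigr)\quad\text{in }\Omega .
\]
The constant in parentheses is at least $\kappa-4>0$. Dividing $v$ by it completes the proof.
\end{proof}

\subsection{Replacing a point source by a nonlinearity}
By \eqref{Frho}, a point source at the origin produces the radial source needed in Proposition~\ref{P2.1}. It remains to realize the point source as a function of the solution.

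Let $\rho_0\in C_c^\infty(\Rn)$ be radial and nonincreasing, with support $\bar B_1$ and integral $1$, and constant in $B_{1-s_0}$. Put $U=\Gamma*\rho_0+b_0$, with $b_0$ chosen so that $U=0$ on $\Sp$. Then $U'<0$ for $r>0$. So $\rho_0=g(U)$ for a smooth $g\geq0$ that vanishes on $(-\infty,0]$.

For $(\psi,b,\beta)\in C^\gamma(\bar B_2)\times\RR\times\Rn$ near $(U,b_0,0)$, we have $\psi<0$ for $|y|\geq3/2$. We extend $g(\psi)$ by zero, set $\nu=\int g(\psi)$, and define
\[
\sC_i(\psi,b,\beta)=\Bigl(\psi-\Gamma*g(\psi)-b-\beta\cdot y,\ \int y\,g(\psi)\,\D y,\ \chi_i\Bigr),\qquad \chi_1=\nu-1,\quad\chi_2=b-b_0 .
\]
Both maps are smooth and vanish at $(U,b_0,0)$.

\begin{lemma}\label{L2.7}
If $s_0$ is small, then $D\sC_1(U,b_0,0)$ is invertible, and so is $D\sC_2(U,b_0,0)$ when $n\geq3$.
\end{lemma}

\begin{proof}
Both derivatives are Fredholm of index zero, so we only need injectivity. Let $V=g'(U)=\rho_0'/U'$. An element of the kernel satisfies
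\[
\psi=\Gamma*(V\psi)+b+\beta\cdot y,\qquad\int yV\psi=0,
\]
together with $\int V\psi=0$ or $b=0$, respectively. The first formula extends $\psi$ to a solution of $\Delta\psi+V\psi=0$ in $\Rn$. We expand it in spherical harmonics.

\emph{Degree $0$.} The function $V\geq0$ is supported in $[1-s_0,1]$, and $\int V\D r\to n$ as $s_0\to0$. So the regular radial solution $z$ with $z(0)=1$ satisfies $z(1)\to1$ and $z'(1)\to-n$. Hence $\int Vz\neq0$. For $n\geq3$ we also have $z(\infty)=z(1)+z'(1)/(n-2)\to-2/(n-2)\neq0$. The radial part of $\psi$ is a multiple of $z$, and for $n\geq3$ its limit at infinity is $b$. In both cases the radial part therefore vanishes, and $b=0$.

\emph{Degree $1$.} The regular solutions are $\xi\cdot DU$ with $\xi\in\Rn$. They decay at infinity, so $\beta=0$. Moreover $0=\int y\,\xi\cdot D\rho_0=-\xi$.

\emph{Degree $\ell\geq2$.} Let $w$ be a radial coefficient of $\psi$ divided by $U'$. It tends to zero at $0$ and at $\infty$, and it solves $(r^{n-1}U'^2w')'=(\lambda_\ell-\lambda_1)r^{n-3}U'^2w$. By the maximum principle, $w=0$.
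\end{proof}

We fix such an $s_0$. For $\psi$ near $U$ put
\[
\rho^\eps(x)=\eps^{-n}g(\psi(x/\eps)),\qquad\omega_\eps=\tfrac1{2\pi}\log\tfrac1\eps\ \text{ if }n=2,\qquad\omega_\eps=0\ \text{ if }n\geq3 .
\]

\begin{lemma}\label{L2.8}
Suppose that $u=M\,G*\rho^\eps+w$ in a ball around the origin, with $w$ bounded in $C^1$ there. Here $m$, $M>0$, the ball and the bound do not depend on $\eps$. Then the following hold as $\eps\to0$, uniformly in $\psi$.
\begin{itemize}
\item[(a)] $M^{-1}\eps^{n-2}u(\eps y)=\Gamma*g(\psi)(y)+\omega_\eps\nu+c+e(y)$ in $\bar B_2$, where $c$ is a constant, $e(0)=0$ and $\norm e_{C^1(\bar B_2)}\to0$. Moreover $c=O(1)$ if $n=2$, and $c\to0$ if $n\geq3$.
\item[(b)] Suppose in addition that $u$ is bounded outside each neighbourhood of the origin, uniformly in $\eps$, and that $\psi(y)=M^{-1}\eps^{n-2}u(\eps y)-\vartheta$ in $\bar B_2$ for some constant $\vartheta$. Then, for small $\eps$,
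\[
\rho^\eps=\eps^{-n}g\bigl(M^{-1}\eps^{n-2}u-\vartheta\bigr)\quad\text{everywhere}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\eps^{n-2}\Gamma(\eps y)=\Gamma(y)+\omega_\eps$. By \eqref{G}, the difference $G-\Gamma$ contributes $O(\eps^{2-\alpha})$ to $De$, and $w$ contributes $O(\eps^{n-1})$. Integrating \eqref{G} shows that $G-\Gamma$ is bounded near $0$ if $n=2$, and is $O(r^{4-\alpha-n})$ if $n\geq3$. This proves (a).

In (b), the identity holds in $B_{2\eps}$ by assumption. The density $\rho^\eps\geq0$ is supported in $\bar B_{3\eps/2}$. So \eqref{G} gives
\[
\partial_ru\leq-c_1r^{1-n}+Cr^{3-\alpha-n}+C<0\qquad\text{for }2\eps\leq r\leq r_0,
\]
with $c_1,r_0>0$ independent of $\eps$. By (a), $u\to\infty$ uniformly on $\partial B_{2\eps}$, while $u$ stays bounded outside $B_{r_0}$. Hence $u\leq\max_{\partial B_{2\eps}}u$ outside $B_{2\eps}$. As $\psi<0$ on $\partial B_2$, both sides of the identity vanish outside $B_{2\eps}$.
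\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $F_m=m^2F_{\delta_0}$. By \eqref{Frho} and $k'(1)>0$, Proposition~\ref{P2.1} applies. Fix $m$, $J$ and $\sF$ as given there.

For small $h\in\mathcal E^{1,\gamma}$, $\kappa$ near $J$ and $\psi$ near $U$, let $u$ solve
\begin{equation}\label{ueq}
Pu=\kappa+m^2\rho^\eps\quad\text{in }\Omega_h,\qquad u=0\quad\text{in }\Omega_h^c .
\end{equation}
By \eqref{trade}, $u=m^2\eta\,G*\rho^\eps+v$, where $v$ solves \eqref{Dir} with source $\kappa+m^2F_{\rho^\eps}$. As $\eps\to0$, we have $m^2F_{\rho^\eps}\to\nu F_m$ in every $C^i$, together with the derivative in $\psi$.

So Lemma~\ref{L2.8} applies with $M=m^2$. The error $e=e_\eps(\psi,h,\kappa)$ is a smooth function of its arguments, and it tends to zero in $C^\gamma(\bar B_2)$. So do its first derivatives in these arguments, by the same proof. Indeed, $G*\rho^\eps$ is linear in $g(\psi)$, and the derivatives of $v$ are bounded in $C^1(B_{1/4})$.

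By Lemma~\ref{L2.7} and the implicit function theorem, for small $\eps$ the equation
\[
\sC_1(\psi,b,\beta)=(e_\eps(\psi,h,\kappa),0,0)
\]
has a unique solution near $(U,b_0,0)$. The solution is smooth in $(h,\kappa)$, and $\psi\to U$ and $D_h\psi\to0$ uniformly as $\eps\to0$. By uniqueness it is equivariant under $O(n)$. Since $h$ is even, $\psi$ is even and $\beta=0$.

With this $\psi$, define $\sF_\eps(h,\kappa)=\Pi N(h,\kappa+m^2F_{\rho^\eps})$. This map is smooth and equivariant, and $D_h\sF_\eps(0,\kappa)\to D_h\sF(0,\kappa)$ in norm, uniformly on $J$. Fix $\eps$ so small that $\sF_\eps$ satisfies (H). Lemma~\ref{L2.6} gives a smooth $h\neq0$ with $\norm h_{C^j}<\delta$, and a $\kappa\in J$, for which $\partial u/\partial\rn$ is constant on $\partial\Omega_h$. For small $\eps$ and $h$ this constant is close to $\cN[\kappa+F_m]$, so it is positive.

Since $\beta=0$, we have $\psi(y)=m^{-2}\eps^{n-2}u(\eps y)-\vartheta$ with $\vartheta=\omega_\eps+c-b$. By Lemma~\ref{L2.8}(b), \eqref{ueq} and \eqref{trunc}, the function $u$ solves $Lu=f(u)$ in $\Omega_h$ for the original kernel, with
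\[
f(s)=(m^2-c_k)s-\kappa-m^2\eps^{-n}g\bigl(m^{-2}\eps^{n-2}s-\vartheta\bigr).
\]
Interior regularity for $P$ gives $u\in C^\infty(\Omega_h)$. Finally $Pu\geq\kappa>0$, so $u\geq0$ and $u$ has no zero in $\Omega_h$.
\end{proof}

\section{Domains of arbitrary shape}\label{Sec3}

In this section we prove Theorem~\ref{T3}. We may take $a=1$. Approximating a defining function by polynomials, we may also assume that $\partial\Omega_0$ is real analytic. Fix $\gamma\in(0,1)$.

For small $h\in C^{j,\gamma}(\partial\Omega_0)$, we now write $\Omega_h$ for the set bounded by $\{x-h(x)\rn(x):x\in\partial\Omega_0\}$. We identify functions on $\partial\Omega_h$ with functions on $\partial\Omega_0$. It suffices to solve \eqref{S} in some $\Omega_h$ with $\norm h_{C^{j,\gamma}}\leq\delta_1$, where $\delta_1$ is as small as we like. The parameters are chosen in the order
\[
\theta,\quad\delta_1,\quad r,\quad T,\quad\delta_2,\quad m,\quad\eps,
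\]
and $r$ now denotes a small number.

\subsection{The outer problem}
The Cauchy--Kovalevskaya theorem gives a harmonic function $u_*$ near $\partial\Omega_0$, with $u_*=0$ and $\partial u_*/\partial\rn=1$ on $\partial\Omega_0$. For small $\theta>0$, let $\mathcal D$ be $\Omega_0$ with the collar $\{0<u_*\leq\theta\}$ removed. Let $u_h$ be the continuous function that equals $\theta$ on $\bar{\mathcal D}$, vanishes on $\partial\Omega_h$, and is harmonic in between.

The map $N_*(h)=\partial u_h/\partial\rn$ is smooth from a neighbourhood of $0$ in $C^{j,\gamma}$ to $C^{j-1,\gamma}$. It satisfies
\[
N_*(0)=1,\qquad DN_*(0)=-\Lambda_\theta-\partial_{\rn\rn}u_* .
\]
Here $\Lambda_\theta$ is the Dirichlet-to-Neumann map of the collar, with zero data on $\partial\mathcal D$. The collar has width $O(\theta)$, so $\int h\Lambda_\theta h\geq(C\theta)^{-1}\int h^2$. Hence $DN_*(0)$ is an isomorphism for small $\theta$, which we now fix.

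Consequently, for each small $\delta_1>0$ there is $\delta'>0$ such that
\begin{equation}\label{newton}
\norm h_{C^{j,\gamma}}\leq\delta_1,\ \ \norm{N-N_*(h)}_{C^{j-1,\gamma}}\leq\delta'\quad\Longrightarrow\quad\norm{h-DN_*(0)^{-1}(N-1)}_{C^{j,\gamma}}\leq\delta_1 .
\end{equation}

For small $r$, choose finitely many points $p_i\in\mathcal D$ such that:
\begin{itemize}
\item the balls $B_{4r}(p_i)\subset\mathcal D$ are disjoint;
\item every point of $\bar{\mathcal D}$ is within $C_0r$ of some $p_i$, with $C_0$ independent of $r$;
\item the $p_i$ affinely span $\Rn$, and the distances $d_{il}=|p_i-p_l|$, $i<l$, are all different.
\end{itemize}
Let $w_h$ be the continuous function that equals $\theta$ on the balls $\bar B_r(p_i)$, vanishes on $\partial\Omega_h$, and is harmonic in the rest of $\Omega_h$.

\begin{lemma}\label{L3.1}
We have $0\leq u_h-w_h\leq Cr$, with $C$ independent of $r$ and $h$.
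\end{lemma}

\begin{proof}
The first inequality is the maximum principle. Let $E=\max(u_h-w_h)$. By the maximum principle in the collar, $E=\theta-w_h(x)$ for some $x\in\bar{\mathcal D}$.

The function $\theta-w_h$ is subharmonic in $\Omega_h$, and it vanishes on a fixed fraction $c_1$ of the ball $B_{(C_0+1)r}(x)$. On this ball it is at most $E+Cr$, because $u_h$ is Lipschitz. The mean value inequality gives $E\leq(1-c_1)(E+Cr)$, and the claim follows.
\end{proof}

We fix $r$ small. How small is determined in the proof of Lemma~\ref{L3.2}(a), and depends only on the earlier choices.

\subsection{A rigid framework of peaks}
Let $e_{il}=(p_i-p_l)/d_{il}$. For $t=(t_{il})_{i<l}$, with $t_{li}=t_{il}$, define $(\sfR t)_i=\sum_{l\neq i}t_{il}e_{il}$. Call a vector field $X(x)=Ax+x_0$ with $A$ skew-symmetric a \emph{Killing field}. Then
\begin{equation}\label{rigid}
\operatorname{range}\sfR=\Bigl\{(\bF_i)_i:\ \sum_i\bF_i\cdot X(p_i)=0\ \text{ for all Killing fields }X\Bigr\}.
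\end{equation}

Indeed, $(\xi_i)$ is orthogonal to the range exactly when $(\xi_i-\xi_l)\cdot(p_i-p_l)=0$ for all $i,l$. Killing fields give such families. Conversely, normalize so that $p_1=\xi_1=0$. The condition becomes $\xi_i\cdot p_l+\xi_l\cdot p_i=0$. Define $A$ by $Ap_l=\xi_l$ on a basis chosen among the $p_l$. Then $A$ is skew-symmetric and $\xi_i=Ap_i$ for all $i$.

Let $\Pi_\sfR$ be the orthogonal projection onto the range of $\sfR$, and let $\sfR^+$ be a linear right inverse of $\sfR$ on that range.

Choose $W_{il}\in C_c^\infty((0,\infty))$ with $W_{il}'(d_{il})=1$, supported in an interval that contains none of the other distances. Choose a smooth compactly supported $W_0\geq0$ that equals $1$ on an interval $[0,d]$. Here $d$ is larger than $\operatorname{diam}\Omega_0+1$, and $[0,d]$ contains the supports of all the $W_{il}$. For $|t|\leq T$ and large $m$, put
\[
M=e^{3mr/2},\qquad\cM=M/m^2,\qquad k_t=\cM^{-2}\Bigl(C_TW_0+\sum_{i<l}t_{il}W_{il}\Bigr),
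\]
with $C_T$ so large that $k_t\geq0$. Clearly $\norm{k_t}_{C^j}<\delta$ for large $m$.

Let $\cA_1$ be smooth and nondecreasing, with $0\leq\cA_1(s)\leq s^+$ and $\cA_1(s)=s-1$ for $s\geq2$. Put $\cA(s)=\cA_1(m^2(s-\theta))$.

Given functions $\psi_i$ with $\norm{\psi_i-U}_{C^\gamma(\bar B_2)}\leq\delta_2$, set
\[
\nu_i=\int g(\psi_i),\qquad\rho_i^\eps(x)=\eps^{-n}g\bigl(\psi_i((x-p_i)/\eps)\bigr).
\]
We consider the problem
\begin{equation}\label{cloud}
-\Delta u+\cA(u)=k_t*u+M\sum_i\rho_i^\eps\quad\text{in }\Omega_h,\qquad u=0\quad\text{in }\Omega_h^c,
\end{equation}
and the forces $\bF_i=M\int\rho_i^\eps\,Du\,\D x$.

From now on $G$ is the fundamental solution of $m^2-\Delta$. This is the case $k=0$ of Section~\ref{Sec2}, so Lemma~\ref{L2.8} is available.

\begin{lemma}\label{L3.2}
There is a constant $C_1$, independent of $T$, with the following property. Let $\delta_2$ be small and $m$ large, depending on $T$, and let $\eps\leq1/m$. Then for all $h$, $t$, $\psi_i$ as above, \eqref{cloud} has a unique solution with $0\leq k_t*u\leq1$. It is positive in $\Omega_h$, and:
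\begin{itemize}
\item[(a)] $\norm{\partial u/\partial\rn-N_*(h)}_{C^{j-1,\gamma}}\leq\delta'$;
\item[(b)] $|\bF-\sfR t|\leq C_1$;
\item[(c)] $u-M\,G*\rho_i^\eps$ is bounded in $C^1(B_r(p_i))$, and $u$ is bounded outside each neighbourhood of the set $\{p_i\}$, uniformly as $\eps\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof, $o(1)$ refers to $m\to\infty$.

\emph{Step 1: existence.} Put $\phi=M\sum_iG*\rho_i^\eps$. The function $G$ is radially decreasing, and $\log G(x)=-m|x|+O(\log m)$ on compact subsets of $\Rn\setminus\{0\}$. By the choice of $M$,
\begin{equation}\label{phi}
\phi\geq\theta+1\quad\text{on }\bigcup_i\bar B_r(p_i),\qquad\phi\leq m^{-2}\quad\text{outside }\bigcup_iB_{2r}(p_i).
\end{equation}

First replace $k_t*u$ in \eqref{cloud} by a given function $S$ with $0\leq S\leq1$. As $\cA$ is nondecreasing, the resulting problem obeys the comparison principle and has a unique solution $u_S\geq0$. Moreover $\norm{u_S-u_{S'}}_\infty\leq C\norm{S-S'}_\infty$, with $C$ independent of $m$.

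We have $\cA(\phi+\theta+2m^{-2})=m^2\phi+1$ and $\cA(\phi-m^{-2})\leq m^2\phi$. So these two functions are a supersolution and a subsolution, and
\begin{equation}\label{barrier}
\phi-m^{-2}\leq u_S\leq\phi+\theta+2m^{-2}\quad\text{in }\Omega_h .
\end{equation}
In particular $\norm{u_S}_{L^1}\leq C\cM$. Hence $S\mapsto k_t*u_S$ is a contraction of $\{0\leq S\leq1\}$ for large $m$. Its fixed point gives the solution $u$, and $S=k_t*u$ satisfies $\norm S_{C^j}\leq C/\cM$.

\emph{Step 2: proof of (a).} By \eqref{phi} and \eqref{barrier}, $u\geq\theta$ on the balls $\bar B_r(p_i)$. Since $\cA(w_h)=0$, comparison gives $u\geq w_h$, and $w_h>0$ in $\Omega_h$.

On $\partial\mathcal D$ we have $u\leq\theta+3m^{-2}$, and in the collar $-\Delta u\leq S$. So $u\leq u_h+o(1)$ in the collar. By Lemma~\ref{L3.1}, $|u-u_h|\leq Cr+o(1)$ there.

On the set $\{u_h<\theta/2\}$ we thus have $u<\theta$ and $\Delta(u-u_h)=-S$. The boundary Schauder estimate bounds the norm in (a) by $Cr+o(1)$, with $C$ independent of $r$. This is at most $\delta'$ if $r$ was chosen small enough.

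\emph{Step 3: proof of (b).} Let $\zeta_i$ be a cut-off that equals $1$ in $B_{5r/2}(p_i)$ and is supported in $B_{7r/2}(p_i)$. By \eqref{phi} and \eqref{barrier}, $u\leq\theta+3m^{-2}$ and $|\Delta u|\leq4$ in $B_{4r}(p_i)\setminus\bar B_{2r}(p_i)$. So on the support of $D\zeta_i$, the quantities $u$, $Du$ and $\int_0^u\cA$ are bounded by a constant that does not depend on $T$, $m$ or $\eps$.

Multiply \eqref{cloud} by $\zeta_iDu$ and integrate by parts. All terms except one contain the factor $D\zeta_i$, so
\[
\Bigl|\bF_i-\int\zeta_i\,u\,DS\,\D x\Bigr|\leq C,
\]
with $C$ of the same kind.

By \eqref{barrier}, $u/\cM$ differs by $o(1)$ in $L^1$ from $\sum_im^2G*\rho_i^\eps$. The $i$th summand has mass $\nu_i$ and concentrates at $p_i$. The function $W_0$ is constant at all distances that occur. Therefore
\[
\int\zeta_i\,u\,DS\,\D x=\sum_{l\neq i}\nu_i\nu_l\,t_{il}\,e_{il}+o(1).
\]
For small $\delta_2$ the $\nu_i$ are so close to $1$ that this sum is within distance $1$ of $(\sfR t)_i$. This proves (b).

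\emph{Step 4: proof of (c).} By \eqref{barrier}, both $u-\phi$ and $\Delta(u-\phi)=\cA(u)-m^2\phi-S$ are bounded uniformly in $\eps$. Now (c) follows from interior gradient estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $T=C_1\norm{\sfR^+}$, and then $\delta_2$ and $m$ as in Lemma~\ref{L3.2}. Let $\sC=\sC_1$ if $n=2$ and $\sC=\sC_2$ if $n\geq3$. Write $z_i=(\psi_i,b_i,\beta_i)$ and $z_*=(U,b_0,0)$. By Lemma~\ref{L2.7} we may take $\delta_2$ so small that $z\mapsto z-D\sC(z_*)^{-1}\sC(z)$ sends the $\delta_2$-ball around $z_*$ into the $\delta_2/2$-ball. Let
\[
\mathcal K=\bigl\{(h,t,(z_i)_i):\ \norm h_{C^{j,\gamma}}\leq\delta_1,\ |t|\leq T,\ \norm{z_i-z_*}\leq\delta_2\bigr\}.
\]

For a point of $\mathcal K$, let $u$ be given by Lemma~\ref{L3.2}. Let $c_i$ and $e_i$ be given by Lemma~\ref{L2.8}(a) at $p_i$. Put
\[
\mathsf e_i=\bigl(e_i,\ 0,\ (b_i-b_0-c_i)/\omega_\eps\bigr)\ \text{ if }n=2,\qquad\mathsf e_i=(e_i,0,c_i)\ \text{ if }n\geq3 .
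\]
In both cases $\mathsf e_i\to0$ as $\eps\to0$, uniformly on $\mathcal K$. Define a map on $\mathcal K$ by
\begin{align*}
h&\mapsto h-DN_*(0)^{-1}(\partial u/\partial\rn-1),\\
t&\mapsto\sfR^+\Pi_\sfR(\sfR t-\bF),\\
z_i&\mapsto z_i-D\sC(z_*)^{-1}\bigl(\sC(z_i)-\mathsf e_i\bigr).
\end{align*}
By \eqref{newton} and Lemma~\ref{L3.2}, it sends $\mathcal K$ into itself for small $\eps$.

Give $\mathcal K$ the topology in which $\gamma$ is replaced by $\gamma/2$. Then $\mathcal K$ is compact and convex. The map is continuous, by uniqueness for \eqref{cloud} and elliptic estimates. Schauder's theorem gives a fixed point. At this point
\[
\partial u/\partial\rn=1,\qquad\Pi_\sfR\bF=0,\qquad\sC(z_i)=\mathsf e_i .
\]
In both cases, the last component of the third equation says that $b_i=b_0+\omega_\eps(\nu_i-1)+c_i$. So with $\vartheta=\omega_\eps-b_0$, which is the same for all $i$, we have
\begin{equation}\label{core}
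\psi_i(y)-\beta_i\cdot y=M^{-1}\eps^{n-2}u(p_i+\eps y)-\vartheta\quad\text{in }\bar B_2,\qquad\int y\,g(\psi_i)\,\D y=0 .
\end{equation}

It remains to show that $\beta_i=0$. Let $X$ be a Killing field. It is affine and divergence free, so \eqref{core} gives
\[
M\int\rho_i^\eps\,X\cdot Du\,\D x=M^2\eps^{1-n}\int g(\psi_i)\,X(p_i+\eps y)\cdot(D\psi_i-\beta_i)\,\D y=-M^2\eps^{1-n}\nu_i\,\beta_i\cdot X(p_i).
\]
Taking $X$ constant gives $\bF_i=-M^2\eps^{1-n}\nu_i\beta_i$. Thus for general $X$ the left side equals $\bF_i\cdot X(p_i)$.

Now multiply \eqref{cloud} by $X\cdot Du$ and integrate over $\Omega_h$. Since $|Du|=1$ on $\partial\Omega_h$, the Rellich identity gives
\[
\int_{\Omega_h}\Delta u\;X\cdot Du=-\frac12\int_{\partial\Omega_h}X\cdot\rn=0 .
\]
The term $\cA(u)\,X\cdot Du$ is the divergence of a field that vanishes on $\partial\Omega_h$. Also $\int(k_t*u)\,X\cdot Du=0$, because $\int u\,(k_t*u)$ is unchanged when $u$ is composed with a rigid motion.

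Therefore $\sum_i\bF_i\cdot X(p_i)=0$ for every Killing field. By \eqref{rigid}, $\bF=\Pi_\sfR\bF=0$, and so $\beta_i=0$ for all $i$.

The argument of Lemma~\ref{L2.8}(b), applied around each $p_i$, now gives
\[
\sum_i\rho_i^\eps=\eps^{-n}g\bigl(M^{-1}\eps^{n-2}u-\vartheta\bigr)\quad\text{in }\Omega_h .
\]
For the kernel $k=k_t$ we have $Iu=k_t*u-\norm{k_t}_{L^1}u$. Hence $u$ solves \eqref{S} in $\Omega_h$, with $c=1$ and
\[
f(s)=\cA(s)-\norm{k_t}_{L^1}\,s-M\eps^{-n}g\bigl(M^{-1}\eps^{n-2}s-\vartheta\bigr).\qedhere
\]
\end{proof}

\end{document}
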